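\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On the one-radius problem for divergence form operators and sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a uniformly elliptic operator in divergence form with
measurable coefficients. We prove that a bounded continuous function on
a proper open subset of $\R^n$ is a solution of $Lu=0$ as soon as it
equals, at each point, its average over one mean value set of $L$. The
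same holds for sub-Laplacians and gauge balls in Carnot groups. This
extends to both classes of operators the one-radius theorem of Hansen
and Nadirashvili and their Liouville theorem.

\emph{Key words:} restricted mean value property, mean value set,
Carnot group, weak Harnack inequality, Liouville theorem.
MSC2020: 31C05, 35B05, 35B53, 35J15, 35H20.
\end{abstract}

\section{Introduction}

Let $L=\operatorname{div}(A\nabla\,\cdot\,)$, where $A$ is a bounded,
measurable, symmetric and uniformly positive definite matrix in $\R^n$,
$n\geq 2$. Continuous weak solutions of $Lu=0$ will be called
$L$-harmonic. Fix $\Lambda>1$. A compact set $D$ is a \textbf{mean value
set} for $L$, with center $x$ and radius $r$, if
$B(x,r)\subset D\subset B(x,\Lambda r)$ and
\begin{equation}\label{mvs}
\psi(x)\leq \fint_D \psi(y)\,dy
\end{equation}
for every continuous weak subsolution $\psi$ in a neighbourhood of $D$.
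A function $u$ has the \textbf{restricted mean value property} in an
open set $\Omega$ if for each $x\in\Omega$ there is at least one mean
value set $D_x\subset\Omega$, with center $x$ and some radius $r_x$,
such that
\begin{equation}\label{rmv}
u(x)=\fint_{D_x}u(y)\,dy .
\end{equation}
Nothing is assumed about the dependence of $D_x$ on $x$.

Closed balls are mean value sets for the Laplacian. Caffarelli
(\cite{C}) observed, and Blank and Hao (\cite{BH}) proved in detail,
that general operators $L$ have mean value sets of every center and
radius, with $\Lambda$ depending only on the dimension and the
ellipticity. They are the non-contact sets of an obstacle problem for
the Green function. (We take closures. This does not change the
averages, since the growth estimates of \cite{BH} make the free boundary
porous.) See \cite{AB} for the uniqueness of such sets. Every
$L$-harmonic function satisfies \eqref{rmv}, and the \emph{one-radius
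problem} asks for the converse.

\medskip

For the Laplacian the problem has a long history, told in \cite{NV}.
If $\Omega$ is bounded and $u$ is continuous up to the boundary, the
converse is due to Volterra and Kellogg (\cite{K}). It is much harder
when $u$ is only bounded, because then there are no boundary values from
which to build a harmonic function to compare with $u$. In this form the
question appears in Littlewood's collection \cite{Li}. Baxter
(\cite{B}) and Veech (\cite{V1}, \cite{V2}) answered it under additional
hypotheses on the radii and on the domain. The general solution is due
to Hansen and Nadirashvili (\cite{HN1}, \cite{HN2}): the restricted mean
value property implies harmonicity if $|u|$ has a harmonic majorant and
either $u$ is continuous or the radii are locally bounded below. They
also obtained a Liouville theorem in $\R^n$ under the condition
$r_x\leq |x|+M$ (\cite{HN4}).

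\medskip

A second class of operators with an exact mean value formula is that of
sub-Laplacians. Let $\G$ be a Carnot group of homogeneous dimension
$Q\geq3$, let $X_1,\dots,X_k$ be a basis of left invariant horizontal
vector fields, and put $\nabla=(X_1,\dots,X_k)$ and
$\Delta_{\G}=\sum X_i^2$. The fundamental solution of $-\Delta_{\G}$ can
be written as $N^{2-Q}$, where the \emph{gauge} $N$ is homogeneous of
degree one, and is smooth and positive away from the origin (\cite{F}).
Functions which are $\Delta_\G$-harmonic near the gauge ball
$D(x,\rho)=\{y: N(x^{-1}y)\leq\rho\}$ satisfy
\begin{equation}\label{gauge}
u(x)=\frac{Q(Q-2)}{\rho^{Q}}\int_{D(x,\rho)}u(y)\,|\nabla N|^2(x^{-1}y)\,dy
\end{equation}
(see \cite{CGL} and \cite{BLU}, Chapter 5). The weight in \eqref{gauge}
may vanish: in the Heisenberg group it does so along a whole line
through the center of the ball.

For these operators, converse statements which assume the mean value
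property for all radii are classical (see \cite{BLU}), and in regular
domains the case of functions continuous up to the boundary follows from
the maximum principle. To our knowledge, the one-radius problem for
bounded functions has remained open for measurable coefficients, and
also in the Heisenberg group. The purpose of this paper is to solve it
for both classes of operators, with no condition on the boundary of
$\Omega$.

\begin{thm}\label{T1}
Let $\Omega\subset\R^n$ be open and let $u$ be a Borel function with the
restricted mean value property \eqref{rmv} in $\Omega$, such that
$|u|\leq h$ for some positive $L$-harmonic function $h$ in $\Omega$.
Assume that
\begin{enumerate}
\item[(a)] either $u$ is continuous, or the radii are bounded away from
zero on each compact subset of $\Omega$;
\item[(b)] either $\Omega$ is not the whole space, or there is a ball
which is contained in none of the sets $D_x$.
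\end{enumerate}
Then $u$ is $L$-harmonic. In particular, if $\Omega=\R^n$ then $u$ is
constant.
\end{thm}

\begin{thm}\label{T2}
Let $\Omega\subset\G$ be open and let $u$ be a Borel function such that
$|u|\leq h$ for some positive $\Delta_\G$-harmonic function $h$ in
$\Omega$. Suppose that for each $x\in\Omega$ identity \eqref{gauge}
holds for one gauge ball $D_x=D(x,\rho_x)\subset\Omega$, and that
conditions {\rm (a)} and {\rm (b)} are satisfied. Then $u$ is
$\Delta_\G$-harmonic. In particular, if $\Omega=\G$ then $u$ is
constant.
\end{thm}

\begin{remark}
The hypotheses correspond to those of Hansen and Nadirashvili. For
Euclidean balls in $\Omega=\R^n$, condition (b) says precisely that
$r_x\leq|x|+M$ for some $M$. The function $\operatorname{sign}x_1$ shows
that (a) cannot be omitted. Already for the Laplacian, $|u|\leq h$
cannot be replaced by $u\geq0$ (\cite{HN5}), and in the plane discs
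cannot be replaced by circles (\cite{HN3}). Surface means are not
considered here.
\end{remark}

The proof in \cite{HN1} relies on the Martin boundary, the minimal fine
topology and a transfinite sweeping of measures. We use none of these
tools. Instead, we show that whenever $|u|\leq h$ there is an
$L$-harmonic function $g$ such that
$$
|u-g|\leq(1-c)\,h ,
$$
where $c>0$ does not depend on $u$ or $h$, and then we iterate. Two
estimates are needed. The first one (section 2) is a weak Harnack
inequality in balls whose size is comparable to their distance to the
boundary. It is obtained by the covering method of Krylov and Safonov
(\cite{KS}), modified to deal with points whose radii are much larger
than the scale under consideration. The second one (section 3) controls
the potential of a mean near the edge of its support. It allows the sets
$D_x$ to come arbitrarily close to $\partial\Omega$, and it is the only
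step in which the two theorems are treated separately. In section 4 we
combine both estimates by means of a Schr\"odinger equation with
potential $\dist(x,\partial\Omega)^{-2}$, a device which we take from
\cite{HN1}.

\section{Admissible means and interior estimates}

We work in a setting which contains both theorems. Let $\G$ be any
Carnot group, the case $\G=\R^n$ included, and let
$$
L=\sum_{i,j=1}^k X_i(a_{ij}X_j\,\cdot\,),
$$
where $A=(a_{ij})$ is bounded, measurable, symmetric and uniformly
positive definite. Balls are open and refer to the
Carnot--Carath\'eodory distance $d$, which is geodesic. We write $tB$
for the ball with the same center as $B$ and $t$ times its radius. The
Haar measure satisfies $|B(x,r)|=|B(0,1)|\,r^Q$. Sobolev spaces are the
horizontal ones, and differential inequalities are understood weakly.

We will use the following standard facts. For (E1)--(E3) see \cite{GT},
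Chapter 8, in the Euclidean case and \cite{BM}, \cite{CDG}, \cite{D} in
general.
\begin{enumerate}
\item[(E1)] Positive $L$-harmonic functions in $2B$ satisfy Harnack's
inequality in $B$. A locally bounded sequence of $L$-harmonic functions
has a subsequence which converges locally uniformly to an $L$-harmonic
function.
\item[(E2)] Given $\eta,\kappa\in(0,1)$, there is $c>0$ with the
following property. If $\psi\geq0$ is a continuous supersolution in a
ball $B$ and $|\kappa B\cap\{\psi\geq1\}|\geq\eta|B|$, then $\psi\geq c$
in $\kappa B$.
\item[(E3)] If $K$ is a compact subset of an open set $O$, there is an
open set $U$ with $K\subset U\Subset O$ which is \emph{regular}. By this
we mean that for $\varphi$ Lipschitz and $f$ bounded, the solution of
$-L\psi=f$ with $\psi-\varphi\in W^{1,2}_0(U)$, extended by $\varphi$
outside $U$, is continuous in $\G$.
\item[(E4)] Let $\psi\in W^{1,2}_{loc}(O)$ be continuous and
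nonnegative, and let $f\geq0$ be bounded. If $-L\psi\leq f$ in
$O\cap\{\psi>0\}$, then $-L\psi\leq f$ in $O$.
\end{enumerate}
In (E3) we may assume that $O$ is bounded and take
$U=\{\dist(\cdot,\G\setminus O)>t\}$ with $t$ small, since the
complement of this set has positive lower density at each boundary
point. To get (E4), multiply the test function by
$\min\{1,(\psi/t-1)^+\}$ and let $t\to0$.

\medskip

Fix $\Lambda>1$ and a function $\sigma:(0,1)\to(0,1)$. An
\textbf{admissible mean} at $x$ is a probability measure $\mu_x$,
carried by a compact set $D_x$, for which there are a radius $r_x>0$ and
an integrable function $w_x\geq0$, vanishing outside $D_x$, with the
following properties.
\begin{enumerate}
\item[(A1)] $B_x:=B(x,r_x)\subset D_x\subset B(x,\Lambda r_x)$.
\item[(A2)] If $f\geq0$ is bounded, and $\psi$ is a continuous
$W^{1,2}$ function with $-L\psi\leq f$ in a neighbourhood of $D_x$, then
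$$
\psi(x)\leq\int\psi\,d\mu_x+\int w_xf\,dy .
$$
\item[(A3)] $\mu_x(E)\geq\sigma(\eta)$ for every Borel set $E$ such that
$|E\cap B_x|\geq\eta|B_x|$.
\item[(A4)] If $B$ is a ball of radius $s$ such that $x\notin4B$ and
$20B\not\subset D_x$, then
$$
\int_Bw_x\,dy\leq\Lambda s^2\mu_x(B).
$$
\end{enumerate}

In this section and in section 4, $\Omega\subset\G$ is open and for each
$x\in\Omega$ we are given an admissible mean with $D_x\subset\Omega$, in
such a way that condition (b) holds. If $\Omega\neq\G$ we put
$\delta(y)=\dist(y,\G\setminus\Omega)$. If $\Omega=\G$ we choose $M$
such that no $D_x$ contains $B(0,M)$ and put $\delta(y)=M+d(0,y)$. In
both cases $\delta$ is $1$-Lipschitz and
\begin{equation}\label{delta}
B(y,\delta(y))\subset\Omega,\qquad
\dist(y,\G\setminus D_x)\leq\delta(y)\qquad\text{for all }x,y\in\Omega .
\end{equation}
In particular $r_x\leq\delta(x)$. Unless otherwise stated, constants
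depend only on $\G$, the ellipticity of $L$, $\Lambda$ and $\sigma$.

In view of (a), we adopt the following convention: \emph{the functions
$g$, $v$, $v_1$, $v_2$ below are continuous, unless $r_x$ is locally
bounded away from zero, in which case they need only be Borel.} A
function $v:\Omega\to[0,\infty)$ is \textbf{supermedian} if
$\int v\,d\mu_x\leq v(x)$ for all $x\in\Omega$. By (A3), such a function
satisfies
\begin{equation}\label{cheb}
|B_x\cap\{v>1\}|\geq\eta|B_x|\quad\Longrightarrow\quad v(x)\geq\sigma(\eta).
\end{equation}

Our first lemma is a maximum principle.

\begin{lem}\label{max}
Let $g\geq0$ be a bounded function which vanishes outside a compact set
$S\subset\Omega$. If $g(x)\leq\int g\,d\mu_x$ at every point where
$g(x)>0$, then $g\equiv0$.
\end{lem}

\begin{proof}
Suppose that $m=\sup g>0$. If $g$ is continuous and $g(x)=m$, then $g=m$
on the support of $\mu_x$, which contains $B_x$ by (A3). Hence
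$\{g=m\}$ is nonempty, open and compact, which is impossible.

Otherwise $r_x\geq r_0>0$ on $S$. Choose $o\in\G$ with
$\dist(o,S)>\max_S\delta$ and consider the bounded function
$$
\ell(t)=\inf\{d(o,x):\ g(x)>m-t\},\qquad 0<t<m .
$$
Put $\sigma_0=\sigma(4^{-Q})$. If $g(x)>m-\sigma_0t$, then
$\mu_x(\{g\leq m-t\})<\sigma_0$. Let $x'$ be the point at distance
$r_x/2$ from $x$ on a geodesic from $x$ to $o$. By (A3) the ball
$B(x',r_x/4)$ has $\mu_x$-measure at least $\sigma_0$, so it contains a
point where $g>m-t$. It follows that
$\ell(t)\leq\ell(\sigma_0t)-r_0/4$. Iterating, we contradict the
boundedness of $\ell$.
\end{proof}

Next we consider a supermedian function which is large on almost all of
a ball. Some restriction on the radii is necessary here, because a mean
of very large radius hardly sees the ball.

\begin{lem}\label{growth}
There are constants $\varepsilon,c_0\in(0,\frac12)$ with the following
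property. Let $v$ be supermedian, $0<b\leq1$, and let $B\Subset\Omega$
be a ball of radius $s$ such that
\begin{equation}\label{hyp}
|B\cap\{v\leq1\}|\leq\varepsilon|B|,\qquad
r_x\leq10s\ \text{ for all }x\in B\cap\{v<b\}.
\end{equation}
Then $v\geq c_0b$ in $\kappa B$, where $\kappa=(1-\varepsilon/2)^{1/Q}$.
\end{lem}

\begin{proof}
Put $\eta_0=\frac12\,20^{-Q}$ and $\theta=(3\Lambda)^{-Q}\eta_0$. If
$x\in B$ and $r_x\leq10s$, then $B\cap B_x$ contains a ball of radius
$r_x/20$, centered on a geodesic from $x$ to the center of $B$. Thus
\begin{equation}\label{inter}
|B\cap B_x|\geq2\eta_0|B_x| .
\end{equation}
Apply the weak type inequality for the Hardy--Littlewood maximal
function to the characteristic function of $B\cap\{v\leq1\}$. If
$\varepsilon$ is small enough, we obtain a compact set
$F\subset\frac12B\cap\{v>1\}$, with $|F|\geq\frac12|\frac12B|$, such
that
\begin{equation}\label{F}
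|B(y,t)\cap B\cap\{v\leq1\}|\leq\theta\,|B(y,t)|
\qquad\text{for all }y\in F,\ t>0 .
\end{equation}
This fixes $\varepsilon$ and $\kappa$; note that $\kappa\geq3/4$. By our
convention there is $\varrho\in(0,s/4)$ such that
\begin{equation}\label{rho}
\dist(x,F)\geq2\varrho\quad\text{or}\quad r_x\geq\varrho
\qquad\text{for each }x\in B\cap\{v\leq1\}.
\end{equation}

We now construct a barrier. Write $F_t=\{\dist(\cdot,F)\leq t\}$ and
$B'=\frac{1+\kappa}{2}B$. Take a Lipschitz function
$0\leq\varphi\leq1$ which equals $1$ on $F_{\varrho/2}$ and vanishes
outside $F_\varrho$, and a regular set $U$ such that
$B'\setminus F_{\varrho/2}\subset U\Subset B\setminus F$. Let $\psi$ be
the continuous function which is $L$-harmonic in $U$ and equals
$\varphi$ outside $U$. Then $0\leq\psi\leq1$, $\psi$ has compact support
in $B$, and $\psi=1$ in $B'\setminus U$, a set which contains $F$. By
(E4), $\psi$ is a subsolution in $\G\setminus F_\varrho$ and $1-\psi$ is
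a subsolution in $B'$. Hence, by (E2),
\begin{equation}\label{low}
\psi\geq c\quad\text{in }\kappa B ,
\end{equation}
where $c$ does not depend on $\varrho$.

Let $a=b\,\sigma(\eta_0)$ and $g=(a\psi-v)^+$, and suppose that
$g(x)>0$. Then $x\in B$ and $v(x)<a\leq b$, so $r_x\leq10s$. We claim
that $D_x\cap F_\varrho=\emptyset$. If not,
$\dist(x,F)\leq\Lambda r_x+\varrho$, and either alternative in
\eqref{rho} gives $\varrho\leq\Lambda r_x$. Therefore
$B_x\subset B(y,3\Lambda r_x)$ for some $y\in F$. From \eqref{inter} and
\eqref{F} we get
$$
|B_x\cap\{v>1\}|\geq2\eta_0|B_x|-\theta(3\Lambda)^Q|B_x|=\eta_0|B_x| .
$$
Then $v(x)\geq\sigma(\eta_0)\geq a$ by \eqref{cheb}, a contradiction.

Consequently (A2) applies to $\psi$ with $f=0$, and
$$
g(x)=a\psi(x)-v(x)\leq\int(a\psi-v)\,d\mu_x\leq\int g\,d\mu_x .
$$
Lemma \ref{max} gives $v\geq a\psi$, and we conclude by \eqref{low}.
\end{proof}

The following weak Harnack inequality is the main result of the section.
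In its proof we show that the second condition in \eqref{hyp} holds
automatically, at all scales, around a large part of the set $\{v>1\}$.

\begin{prop}\label{wh}
For each $\eta\in(0,1)$ there is $c(\eta)>0$ such that the following
holds. If $v$ is supermedian, $x_0\in\Omega$,
$W=B(x_0,\delta(x_0)/2)$ and $|W\cap\{v>1\}|\geq\eta|W|$, then
$v\geq c(\eta)$ in $\frac12W$.
\end{prop}

\begin{proof}
Let $R$ be the radius of $W$, so that $r_x\leq\delta(x)\leq3R$ for
$x\in W$. If
\begin{equation}\label{full}
|W\cap\{v\leq1\}|\leq\varepsilon|W| ,
\end{equation}
then Lemma \ref{growth}, with $b=1$, gives $v\geq c_0$ in $\frac12W$.
The general case reduces to this one through the following

\medskip
\textbf{Claim}: there are $c_1,\gamma\in(0,1)$, depending also on
$\eta$, such that if \eqref{full} fails then
$|W\cap\{v>c_1\}|\geq|W\cap\{v>1\}|+\gamma|W|$.
\medskip

Indeed, applying the claim successively to $v$, $v/c_1$,
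$v/c_1^2,\dots$, we see that $v/c_1^{\,j}$ satisfies \eqref{full} for
some $j\leq1/\gamma$. Hence $v\geq c_0c_1^{1/\gamma}$ in $\frac12W$.

To prove the claim, put $E=W\cap\{v>1\}$, $\eta'=\frac12\,10^{-Q}\eta$,
$b=\sigma(\eta')$ and
$$
Z=W\cap\{v<b\},\qquad H=\bigcup_{x\in Z}\tfrac15B_x .
$$
By \eqref{cheb}, $|E\cap B_x|<\eta'|B_x|$ for all $x\in Z$. Vitali's
covering lemma provides points $x_i\in Z$ such that the balls
$\frac15B_{x_i}$ are disjoint and $H\subset\bigcup_iB_{x_i}$. Since
$\frac15B_{x_i}\subset2W$,
$$
|E\cap H|\leq\eta'\sum_i|B_{x_i}|\leq10^Q\eta'|W|=\frac{\eta}{2}|W| .
$$
Therefore $|E\setminus H|\geq\frac\eta2|W|$.

Let $y\in E\setminus H$ be a density point of $E$. Put
$s_0=R-d(y,x_0)$ and let $y_t$, $0\leq t\leq d(y,x_0)$, be a unit speed
geodesic from $y$ to $x_0$. The balls $B(y,s)$, $0<s\leq s_0$, followed
by the balls $B(y_t,s_0+t)$, contain $y$ and lie in $W$. The proportion
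which $\{v\leq1\}$ occupies in them varies continuously. It tends to $0$
as $s\to0$ and exceeds $\varepsilon$ in the last ball, which is $W$. So
there is a ball $B^y$, of radius $s_y$, such that $y\in B^y\subset W$
and
$$
|B^y\cap\{v\leq1\}|=\varepsilon|B^y| .
$$
If $x\in B^y$ and $v(x)<b$, then $y\notin\frac15B_x$, and hence
$r_x\leq5d(x,y)\leq10s_y$. Thus Lemma \ref{growth} applies and
$v\geq c_0b$ in $\kappa B^y$. As
$|B^y\setminus\kappa B^y|=\frac\varepsilon2|B^y|$, we obtain
$$
|B^y\cap\{c_0b\leq v\leq1\}|\geq\frac\varepsilon2|B^y| .
$$
By Vitali's lemma again, some disjoint family of balls $B^y$ has total
measure at least $5^{-Q}|E\setminus H|$. The claim follows with
$c_1=c_0b/2$ and $\gamma=5^{-Q}\varepsilon\eta/4$.
\end{proof}

\section{Estimates at the boundary of the mean value sets}

Here we check that the means in Theorems \ref{T1} and \ref{T2} are
admissible, with $\Lambda$ and $\sigma$ independent of the center and
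the radius. The main point is (A4). We first record a consequence of
(A1). If $B=B(y,s)$ is as in (A4), then $d(x,y)\geq4s$ and
$r_x\leq d(x,y)+20s$, so
\begin{equation}\label{away}
r_x\leq6\,d(x,y),\qquad \dist(x,B)\geq\frac34\,d(x,y)\geq\frac{r_x}{8}.
\end{equation}

\begin{prop}\label{admdiv}
Let $L=\operatorname{div}(A\nabla\,\cdot\,)$ in $\R^n$ and let $D$ be a
mean value set with center $x$ and radius $r$. Then normalized Lebesgue
measure on $D$ is an admissible mean at $x$, with constants depending
only on $n$, the ellipticity and the constant $\Lambda$ in the
definition of mean value set.
\end{prop}

\begin{proof}
Properties (A1) and (A3) are clear. Let $G$ be the Green function of $L$
in $B_*=B(x,2\Lambda r)$ (see \cite{LSW}) and define
$$
w(y)=G(x,y)-\fint_DG(z,y)\,dz,\qquad y\in B_* .
$$
Applying \eqref{mvs} to $-\min\{G(\cdot,y),j\}$ and letting
$j\to\infty$, we see that $w\geq0$. If $y\notin D$ then $G(\cdot,y)$ is
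$L$-harmonic near $D$, so $w(y)=0$. Extended by zero, $w$ is a
continuous weak solution of $Lw=\chi_D/|D|$ in $\R^n\setminus\{x\}$.

Let $\psi$ and $f$ be as in (A2), and let
$P=\int_{B_*}G(\cdot,y)f(y)\,dy$. Then $\psi-P$ is a continuous
subsolution near $D$. By \eqref{mvs} and Fubini's theorem,
$$
\psi(x)-\fint_D\psi\leq P(x)-\fint_DP=\int wf\,dy ,
$$
which is (A2).

For (A4) we use Harnack's inequality with a right hand side (\cite{GT},
Theorems 8.17 and 8.18): if $B'$ has radius $t$ and $x\notin4B'$, then
\begin{equation}\label{harn}
\sup_{B'}w\leq C\Big(\inf_{B'}w+\frac{t^2}{|D|}\Big).
\end{equation}
Let $B=B(y,s)$ be as in (A4). If $|x-y|\geq80s$, we take $B'=20B$, where
$w$ has a zero, and get $w\leq Cs^2/|D|$ in $B$. If $|x-y|<80s$, then
$r\leq480s$ by \eqref{away}. Given $y'\in B$, move away from $x$ along
the ray through $y'$ until leaving $B(x,\Lambda r)$. By \eqref{away},
inequality \eqref{harn} applies to all the balls of radius $r/32$
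centered on this segment, and a bounded number of them connects $y'$ to
a zero of $w$. Thus $w(y')\leq Cr^2/|D|\leq Cs^2/|D|$ again. Since $w$
vanishes outside $D$, in both cases
$\int_Bw\leq Cs^2|B\cap D|/|D|$.
\end{proof}

For gauge balls we cannot compare $w$ pointwise with the density of the
mean, because of the zeros of $\nabla N$. What replaces this comparison
is that these zeros have finite order.

\begin{lem}\label{type}
For every compact set $K\subset\G\setminus\{0\}$ there are $s_0>0$ and
$C_K\geq1$ such that
\begin{equation}\label{rh}
0<\sup_{B(y,20s)}|\nabla N|^2\leq C_K\fint_{B(y,s)}|\nabla N|^2
\qquad\text{for }y\in K,\ 0<s\leq s_0 .
\end{equation}
In particular $\nabla N\neq0$ almost everywhere.
\end{lem}

\begin{proof}
Let $\iota$ be the step of $\G$, and let $P_y$ be the (vector valued)
left Taylor polynomial of $\nabla N$ at $y$ of homogeneous degree
$\iota-1$. By the stratified Taylor inequality (\cite{FS}, Chapter 1),
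\begin{equation}\label{taylor}
|\nabla N(y\xi)-P_y(\xi)|\leq C\,d(0,\xi)^{\iota}
\end{equation}
for $y\in K$ and $\xi$ small. Since $N$ is positive and homogeneous of
degree one, its differential does not vanish at $y$. The commutators of
the $X_i$ of length at most $\iota$ span the tangent space, so
$X_{i_1}\cdots X_{i_j}N(y)\neq0$ for some $1\leq j\leq\iota$ and some
indices. Hence $P_y\neq0$. Moreover $P_y$ depends continuously on $y$.

All norms are equivalent on the space of polynomials of homogeneous
degree at most $\iota-1$. Using dilations we deduce that, for $y\in K$
and $s\leq1$,
$$
\Big(\fint_{B(0,s)}|P_y|^2\Big)^{1/2}\geq c\sup_{B(0,20s)}|P_y|
\geq c'\,s^{\iota-1},
$$
where $c,c'>0$ depend on $K$. For small $s$ the error in \eqref{taylor}
is negligible compared with $s^{\iota-1}$, and \eqref{rh} follows.
Finally, by \eqref{rh} the set $\{\nabla N\neq0\}$ occupies a proportion
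at least $1/C_K$ of $B(y,s)$. So its complement has no density points in
$\G\setminus\{0\}$.
\end{proof}

\begin{prop}\label{admcar}
The means \eqref{gauge} are admissible for $L=\Delta_\G$, with constants
depending only on $\Delta_\G$ and with $r_x$ a fixed multiple of $\rho$.
\end{prop}

\begin{proof}
By left translation and dilation we may assume that $x=0$ and $\rho=1$.
Then $D=\{N\leq1\}$ and $d\mu=Q(Q-2)|\nabla N|^2\chi_D\,dy$. Property
(A1) holds for some radius because $N$ is comparable to $d(0,\cdot)$. By
Lemma \ref{type}, Haar measure on $D$ is absolutely continuous with
respect to $\mu$. Therefore
\begin{equation}\label{ac}
\inf\{\mu(E):\ |E\cap D|\geq t\}>0\qquad\text{for }0<t\leq|D| ,
\end{equation}
which gives (A3). Define
$$
w=\Big(N^{2-Q}+\frac{Q-2}{2}N^2-\frac Q2\Big)\chi_D .
$$
The expression in parentheses is a convex function of $N$ which
vanishes, together with its derivative, at $N=1$. Hence $w\geq0$. Since
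$N^{2-Q}$ is the fundamental solution, we have
$\Delta_\G N^2=2Q|\nabla N|^2$, and it follows that $\Delta_\G w$ is
$\mu$ minus the Dirac mass at $0$. In other words,
$$
\psi(0)=\int\psi\,d\mu-\int w\,\Delta_\G\psi\,dy
$$
for smooth $\psi$. Mollification on the left commutes with $\Delta_\G$,
so (A2) follows by approximation.

Let $B=B(y,s)$ be as in (A4). We may assume that $B$ meets $D$. Then, by
\eqref{away}, $B$ is contained in a fixed compact set
$K\subset\G\setminus\{0\}$. On $K$ we have $w\leq C\phi^2$, where
$\phi=(1-N)^+$. So it is enough to prove that
\begin{equation}\label{goal}
\int_B\phi^2\leq Cs^2\int_{B\cap D}|\nabla N|^2 .
\end{equation}
Let $s_0$ and $C_K$ be as in Lemma \ref{type}. If
$|B\setminus D|\geq|B|/(2C_K)$, then $\phi$ vanishes on a fixed
proportion of $B$, and \eqref{goal} follows from the Poincar\'e
inequality (\cite{J}).

Suppose now that $|B\setminus D|<|B|/(2C_K)$. If $s>s_0$, then
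\eqref{goal} follows from \eqref{ac}, because $\int\phi^2\leq|D|$. If
$s\leq s_0$, put $T=\sup_{20B}|\nabla N|$. As $\phi$ has a zero in
$20B$, we have $\phi\leq21sT$ in $B$. On the other hand, by \eqref{rh},
$$
\int_{B\cap D}|\nabla N|^2\geq\frac{T^2|B|}{C_K}-T^2|B\setminus D|
\geq\frac{T^2|B|}{2C_K}.
$$
This proves \eqref{goal}.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We return to the setting of section 2. The next proposition turns the
local information of Proposition \ref{wh} into $L$-harmonic minorants
defined in all of $\Omega$.

\begin{prop}\label{minor}
There is $c\in(0,1)$ with the following property. Let $h>0$ be
$L$-harmonic in $\Omega$ and let $v_1,v_2$ be supermedian functions such
that $v_1+v_2\geq2h$. Then there are $L$-harmonic functions $h_1,h_2$ in
$\Omega$ such that
$$
0\leq h_1\leq v_1,\qquad0\leq h_2\leq v_2,\qquad h_1+h_2\geq2c\,h .
$$
\end{prop}

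\begin{proof}
Fix an open set $\Omega_0\Subset\Omega$. By (E1) and an exhaustion
argument, it is enough to construct $h_1,h_2\leq h$ in $\Omega_0$, with
$c$ independent of $\Omega_0$.

Choose an open set $\Omega_1\Subset\Omega$ containing all the balls
$B(z,\delta(z)/2)$, $z\in\Omega_0$. Since $\delta$ is $1$-Lipschitz, the
balls $B(y,\delta(y)/4)$, $y\in\partial\Omega_1$, do not meet
$\Omega_0$. Let $U\Subset\Omega$ be a regular set containing these balls
and $\overline{\Omega}_1$.

Cover $\overline U$ by finitely many balls $B^i=B(y_i,s_i)$, with
$s_i=\delta(y_i)/16$, in such a way that the balls $\frac13B^i$ are
disjoint. Intersecting balls have comparable radii, so the $B^i$ have
bounded overlap. By Harnack's inequality, $h$ is comparable to $h(y_i)$
in $8B^i$. For each $i$ there is $j(i)\in\{1,2\}$ such that
$v_{j(i)}\geq h$ on at least half of $8B^i$. Hence Proposition \ref{wh}
gives a constant $c_2\in(0,1)$ such that
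\begin{equation}\label{local}
v_{j(i)}\geq c_2h\quad\text{in }4B^i .
\end{equation}
Let $O_j$ be the union of the balls $B^i$ with $j(i)=j$, and put
$$
V=\delta^{-2}\chi_{U\setminus\Omega_0},\qquad V_1=V\chi_{O_1},\qquad
V_2=V-V_1 .
$$
Note that $V_j$ is bounded and vanishes outside $O_j$. For $j=1,2$ let
$\psi_j\in W_0^{1,2}(U)$ be the solution of
\begin{equation}\label{schr}
-L\psi_j+V\psi_j=V_jh\quad\text{in }U ,
\end{equation}
extended by zero, and let $\psi=\psi_1+\psi_2$. Since $-Lh+Vh=Vh$, the
comparison principle gives $\psi_j\geq0$ and $\psi\leq h$. By (E3) and
(E4), $\psi_j$ is continuous and
\begin{equation}\label{sub}
-L\psi_j\leq V_jh\quad\text{in }\G .
\end{equation}
Moreover $\psi_j$ is $L$-harmonic in $\Omega_0$. So the next two claims
show that we can take $h_j=a\psi_j$.

\medskip
\textbf{Claim 1}: there is a constant $a\in(0,1)$ such that
$a\psi_j\leq v_j$ in $\Omega$.
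\medskip

Let $0<a\leq c_2$ and $g=(a\psi_j-v_j)^+$, and suppose that $g(x)>0$.
Then $v_j(x)<c_2h(x)$. By \eqref{local}, $x\notin4B^i$ whenever
$j(i)=j$. Also $20B^i\not\subset D_x$, by \eqref{delta}. Thus (A4)
applies to all these balls, and
$$
\int w_xV_jh\,dy\leq C\sum_{j(i)=j}\frac{h(y_i)}{s_i^2}\int_{B^i}w_x\,dy
\leq C\Lambda\sum_{j(i)=j}h(y_i)\,\mu_x(B^i)
\leq C_3\int_{O_j}h\,d\mu_x ,
$$
where $C_3$ does not depend on $a$. Choose $a=c_2/(1+C_3)$. In $O_j$ we
have $v_j-a\psi_j\geq(c_2-a)h=aC_3h$, so
$$
a\int w_xV_jh\,dy\leq\int(v_j-a\psi_j)^+\,d\mu_x .
$$
Together with (A2) and \eqref{sub}, this gives
$$
g(x)\leq\int(a\psi_j-v_j)\,d\mu_x+\int(v_j-a\psi_j)^+\,d\mu_x
=\int g\,d\mu_x .
$$
By Lemma \ref{max}, $g\equiv0$.

\medskip
\textbf{Claim 2}: there is a constant $c_3>0$ such that $\psi\geq c_3h$
in $\Omega_1$.
\medskip

In $U$ we have $-L\psi=V(h-\psi)\geq0$. By the minimum principle, it
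suffices to prove the inequality at each $y\in\partial\Omega_1$. Put
$s=\delta(y)/4$, $B=B(y,s)\subset U\setminus\Omega_0$ and $m=\inf_Bh$.
Let $\zeta$ be a Lipschitz function with compact support in $B$, such
that $\zeta=1$ in $\frac12B$ and $|\nabla\zeta|\leq C/s$. For
$0<t\leq m/2$ we test the equation with $\zeta^2/(\psi+t)$ and obtain
$$
\int\frac{V(h-\psi)}{\psi+t}\,\zeta^2
=\int\Big(\frac{2\zeta\,A\nabla\psi\cdot\nabla\zeta}{\psi+t}
-\frac{\zeta^2A\nabla\psi\cdot\nabla\psi}{(\psi+t)^2}\Big)
\leq\int A\nabla\zeta\cdot\nabla\zeta\leq\frac{C|B|}{s^2}.
$$
On $\frac12B\cap\{\psi\leq t\}$ the first integrand is at least
$(5s)^{-2}m/(4t)$. Therefore
$$
|\tfrac12B\cap\{\psi\leq t\}|\leq C\,\frac tm\,|B| .
$$
If $t$ is a small fixed multiple of $m$, then $\psi>t$ on at least half
of $\frac12B$. Now (E2) and Harnack's inequality for $h$ give
$\psi(y)\geq c_3h(y)$. This proves the claim and the proposition.
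\end{proof}

Let now $u$ and $h$ be as in Theorem \ref{T1} or Theorem \ref{T2}. By
Propositions \ref{admdiv} and \ref{admcar}, we have
$u(x)=\int u\,d\mu_x$ for a family of admissible means. Every
$L$-harmonic function in $\Omega$ satisfies the same identity, by (A2).
Hence $v_1=h-u$ and $v_2=h+u$ are supermedian, and by (a) they obey the
convention of section 2. Proposition \ref{minor} provides $L$-harmonic
functions $h_1$, $h_2$ such that
$$
h_2-h\leq u\leq h-h_1,\qquad h_1+h_2\geq2c\,h .
$$
Thus the $L$-harmonic function $g_1=\frac12(h_2-h_1)$ satisfies
$$
|u-g_1|\leq h-\frac{h_1+h_2}{2}\leq(1-c)\,h .
$$
The function $u-g_1$ fulfils the same hypotheses as $u$, with the same
means and with $(1-c)h$ in place of $h$. By induction, there are
$L$-harmonic functions $g_j$ in $\Omega$ such that
$$
|u-g_j|\leq(1-c)^j\,h,\qquad j=1,2,\dots
$$
So $g_j\to u$ locally uniformly, and $u$ is $L$-harmonic by (E1).
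Finally, if $\Omega$ is the whole space, the nonnegative $L$-harmonic
functions $h-u$ and $h+u$ are constant by Harnack's inequality, and
therefore so is $u$. This completes the proof of both theorems. \qed

\end{document}
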